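# A short proof of stratification for cochains on $BG$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benson, Iyengar and Krause proved that, for a finite group $G$, the localising subcategories of $\mathsf D(C^*(BG;k))$ correspond to the sets of homogeneous primes of $H^*(G,k)$. We give a short direct proof from standard facts about torus actions. It does not use modular representation theory, Quillen's stratification theorem or Chouinard's theorem. It works unchanged for all compact Lie groups and all fields.

## 1. Introduction

Let $A$ be a commutative ring spectrum whose cohomology $H^*A=\pi_{-*}A$ is noetherian. For a homogeneous prime $\mathfrak p$, let $\mathsf D_{\mathfrak p}(A)\subseteq \mathsf D(A)$ be the localising subcategory of modules with $\mathfrak p$-local, $\mathfrak p$-torsion cohomology. This means that homogeneous elements outside $\mathfrak p$ act invertibly and those in $\mathfrak p$ act locally nilpotently.

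Call a localising subcategory *minimal* if each of its nonzero objects generates it. The category $\mathsf D(A)$ is *stratified* by $H^*A$ if every $\mathsf D_{\mathfrak p}(A)$ is minimal. This is the notion of Benson, Iyengar and Krause: one has $\mathsf D_{\mathfrak p}(A)=\varGamma_{\mathfrak p}\mathsf D(A)$ by [2, Corollary 4.10], and their local–global principle always holds here [3, Theorem 7.2].

**Theorem.** *Let $G$ be a finite group, or any compact Lie group. Let $k$ be a field and $A=C^*(BG;k)$. Then $\mathsf D(A)$ is stratified by $H^*(BG;k)$, and*
$$V\longmapsto \operatorname{Loc}\big(\mathsf D_{\mathfrak p}(A):\mathfrak p\in V\big)$$
*is a bijection from the sets of homogeneous primes of $H^*(BG;k)$ to the localising subcategories of $\mathsf D(A)$.*

### Previous proofs

For finite groups this is the main theorem of [1]. It is deduced there, using [7], from the stratification of $\mathsf K(\operatorname{Inj}kG)$ proved in [4]. That proof passes from polynomial algebras to exterior algebras, then to Koszul dg algebras, then to elementary abelian groups. It reaches $G$ through theorems of Chouinard and Quillen. Proofs for the stable module category by $\pi$-points are given in [5].

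Several authors have worked directly with cochains. Shamir [18] treated ring spectra with polynomial homotopy, and Mathew [16] passed from tori to abelian $p$-groups by Galois theory. Benson and Greenlees [6] treated compact Lie groups whose component group is a $p$-group. Barthel, Castellana, Heard and Valenzuela [8] treated all compact Lie groups, over $\mathbb F_p$.

The shortest route I know through this literature has five parts:

1. stratification for a torus;
2. ascent from tori to elementary abelian groups;
3. a Chouinard theorem for cochains;
4. Quillen's stratification theorem [17], including its conjugacy statement;
5. a subgroup theorem for supports and a descent theorem, which combine parts 2–4.

Barthel [9] avoids part 4 in the descent step by using étale descent over the Balmer spectrum. That spectrum must then be identified with the spectrum of the cohomology ring. The recent treatments [10, 15] also reduce to elementary abelian subgroups.

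### What is new

The contribution is the proof, and in particular Lemma 3. At a prime $\mathfrak q$ of $H^*(BT)$, that lemma carries minimality from the torus $T$ to *any connected closed $T$-manifold* fixed by a subgroup $E$ attached to $\mathfrak q$. Its proof is an induction over the cells of a connected complex. The case of the single orbit $T/E$ is a form of part 2.

With this generality, parts 3–5 are no longer needed. Localisation at $\mathfrak q$ splits the cochains of any closed $T$-manifold into factors covered by the lemma. The cochains of $G\backslash U(n)$ are free over $C^*(BG;k)$, and descent along a free extension is elementary. We never describe the spectrum of $H^*(BG;k)$ or compare primes coming from different subgroups of $G$.

The remaining ideas are classical. Lemma 2 is the residue field argument of [13, 18]. The use of flag manifolds and localisation to fixed points goes back to Borel, Atiyah–Segal and Quillen [17].

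Section 2 records standard background, and Section 3 is the whole proof.

## 2. Standard background

A *ring* is a commutative $k$-algebra spectrum [12], and tensor products are derived. Elements, ideals and localisations of cohomology rings are homogeneous. We write $\kappa(\mathfrak p)$ for the graded residue field at $\mathfrak p$; all graded modules over it are free.

The localisation $A_{\mathfrak p}$ is a ring whose modules are the $\mathfrak p$-local $A$-modules, and $M_{\mathfrak p}=A_{\mathfrak p}\otimes_AM$ has cohomology $(H^*M)_{\mathfrak p}$. For an $A$-algebra $B$, let $\mathsf D_{\mathfrak p}(B)$ consist of the $B$-modules that lie in $\mathsf D_{\mathfrak p}(A)$ after restriction. Note that $\mathsf D_{\mathfrak p}\cap\mathsf D_{\mathfrak p'}=0$ for $\mathfrak p\ne\mathfrak p'$.

An exact, coproduct-preserving functor $F$ sends $\operatorname{Loc}(M)$ into $\operatorname{Loc}(FM)$. We use this without comment. For example, $\mathsf D(A)=\operatorname{Loc}_A(A)$ gives $N\otimes_AM\in\operatorname{Loc}_A(M)$ for all $M,N$.

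Write $M/\!\!/a$ for the cone of $a\colon\Sigma^{-|a|}M\to M$, and $M/\!\!/\mathbf a$ for the iterated cone on a finite sequence $\mathbf a$. The defining triangle shows that $a^2$ acts as zero on $M/\!\!/a$.

The next lemma is the usual formal framework [3, 13]. We include a proof for completeness.

**Lemma 1.** *Suppose that $H^*A$ is noetherian.*

*(a) If $M\in\mathsf D_{\mathfrak p}(A)$ and $\mathbf a$ is a finite sequence in $\mathfrak p$, then $\operatorname{Loc}(M/\!\!/\mathbf a)=\operatorname{Loc}(M)$.*

*(b) Every localising subcategory $\mathsf L$ is generated by the subcategories $\mathsf L\cap\mathsf D_{\mathfrak p}(A)$.*

*(c) If $\mathsf D(A)$ is stratified, then $V\mapsto\operatorname{Loc}(\mathsf D_{\mathfrak p}(A):\mathfrak p\in V)$ is a bijection from sets of primes to localising subcategories.*

*Proof.* (a) For $a\in\mathfrak p$ we have $M[a^{-1}]=0$. The cone of $M\to M[a^{-1}]$ is a homotopy colimit of shifts of the modules $M/\!\!/a^n$, and each of these is finitely built from $M/\!\!/a$. So $M\in\operatorname{Loc}(M/\!\!/a)$. Now induct on the length of $\mathbf a$.

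(b) Consider the modules $K=A_{\mathfrak p}/\!\!/\mathbf a\in\mathsf D_{\mathfrak p}(A)$, where $\mathfrak p$ is any prime and $\mathbf a$ generates $\mathfrak p$. We show that they generate $\mathsf D(A)$. Since they form a set, it suffices to find, for each $N\neq0$, one with $\operatorname{Hom}_A(K,N)\ne0$. Here $\operatorname{Hom}_A$ is the function module.

Choose $\mathbf a$, possibly empty, so that the ideal $I=(\mathbf a)$ is maximal subject to $N'=\operatorname{Hom}_A(A/\!\!/\mathbf a,N)\ne0$. Elements of $I$ act nilpotently on $N'$. If $b\notin I$, then $\operatorname{Hom}_A(A/\!\!/b,N')=0$ by maximality, so $b$ acts invertibly. Hence $I$ is prime and $N'$ is $I$-local. Therefore $\operatorname{Hom}_A(A_I/\!\!/\mathbf a,N)\simeq N'\ne0$.

It follows that each $M\in\mathsf L$ is built from the modules $K\otimes_AM\in\mathsf L\cap\mathsf D_{\mathfrak p}(A)$.

(c) Surjectivity follows from (b). For injectivity, take $K=A_{\mathfrak p}/\!\!/\mathbf a$ as above. It is nonzero by repeated use of Nakayama's lemma, so $K\otimes_AK\neq0$ by (a). On the other hand, $K\otimes_A-$ kills $\mathsf D_{\mathfrak p'}(A)$ for $\mathfrak p'\ne\mathfrak p$. Thus $\mathfrak p\in V$ exactly when $K\otimes_A-$ is nonzero on the subcategory attached to $V$. ∎

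### Torus actions

Let $T$ be a torus and $R=C^*(BT;k)$, so that $H^*R$ is polynomial on generators of degree $2$. For a $T$-space $X$, put
$$C_T(X)=C^*(ET\times_TX;k).$$
A *$T$-manifold* means a closed smooth manifold with a smooth action. We use the following classical facts.

* **Cells.** A $T$-manifold $X$ is a finite $T$-CW complex [14]. The fixed set of a closed subgroup is a finite disjoint union of connected closed submanifolds.
* **Finiteness.** The Serre spectral sequence shows that $H^*C_T(X)$ is a finite $H^*R$-module. It is therefore noetherian.
* **Künneth.** For $T$-manifolds $X,Y$, the ring map $C_T(X)\otimes_RC_T(Y)\to C_T(X\times Y)$ is an equivalence. This is the Eilenberg–Moore theorem [11] over the simply connected base $BT$.
* **Gysin.** Let $\chi\colon T\to S^1$ be a character, with first Chern class $c(\chi)\in H^2R$. If $T$ acts on $S^1$ through $\chi$, then $C_T(S^1)\simeq R/\!\!/c(\chi)$ as $R$-modules.
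* **Leray–Hirsch.** The cohomology of the flag bundle of a rank $n$ complex vector bundle is free of rank $n!$ over the cohomology of the base.

## 3. The proof

### The torus

**Lemma 2.** *For each prime $\mathfrak q$ of $H^*R$, the category $\mathsf D_{\mathfrak q}(R)$ is minimal.*

*Proof.* The graded local ring $(H^*R)_{\mathfrak q}$ is regular. Choose a sequence $\mathbf x$ in $\mathfrak q$ that is regular in this ring and generates its graded maximal ideal. Then $K=R_{\mathfrak q}/\!\!/\mathbf x$ has cohomology $\kappa(\mathfrak q)$.

Multiplication by $x_i$ on $R/\!\!/x_i$ vanishes on $R$, so it factors through a class in $H^{2|x_i|-1}(R/\!\!/x_i)$. This group is zero, because $H^*R/(x_i)$ lies in even degrees. Hence each $x_i$ acts as the zero map on $K$.

Let $0\ne M\in\mathsf D_{\mathfrak q}(R)$ and put $N=K\otimes_RM=M/\!\!/\mathbf x$. Each $x_i$ acts as the zero map on $N$, so $N\to N/\!\!/\mathbf x=K\otimes_RN$ has a retraction. Thus any map $\Sigma^jR\to N$ extends to a map $\Sigma^jK\to K\otimes_RN\to N$.

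Extending the elements of a $\kappa(\mathfrak q)$-basis of $H^*N$ shows that $N$ is a sum of shifts of $K$. By Lemma 1(a), this sum is nonempty and $\operatorname{Loc}(M)=\operatorname{Loc}(N)=\operatorname{Loc}(K)$. The last category does not depend on $M$. ∎

### Connected fixed manifolds

Fix a prime $\mathfrak q$ of $H^*R$. The characters $\chi$ with $c(\chi)\in\mathfrak q$ form a subgroup of the character lattice. Choose a basis $\chi_1,\dots,\chi_m$ of this subgroup, and put
$$E=\bigcap_{c(\chi)\in\mathfrak q}\ker\chi,\qquad Q=C_T(T/E).$$
The $\chi_i$ identify $T/E$ with $(S^1)^m$. Künneth and Gysin therefore give
$$Q\simeq R/\!\!/\big(c(\chi_1),\dots,c(\chi_m)\big).\tag{1}$$

**Lemma 3.** *Let $Y$ be a connected $T$-manifold on which $E$ acts trivially, and let $B=C_T(Y)$. Then $\mathsf D_{\mathfrak q}(B)$ is minimal.*

*Proof.* Put $B^e=B\otimes_RB\simeq C_T(Y\times Y)$. The multiplication $B^e\to B$ is induced by the diagonal of $Y$. We claim that
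$$Q\otimes_RB^e\in\operatorname{Loc}_{B^e}(B).\tag{2}$$

Given any map of spaces $f\colon W\to Y\times Y$, let $T$ act on $T/E\times W$ through the first factor only. Since $E$ fixes $Y$, there is an equivariant map
$$T/E\times W\to Y\times Y,\qquad (t,w)\mapsto t\cdot f(w).$$
It makes $F(W)=C_T(T/E\times W)$ a $B^e$-module. The contravariant functor $F$ on spaces over $Y\times Y$ preserves weak equivalences and takes homotopy pushouts to homotopy pullbacks. We evaluate it in three stages.

* Suppose $W$ is a point of the diagonal. Its orbit lies in the diagonal, so $F(W)$ is restricted from a $B$-module. Hence $F(W)\in\operatorname{Loc}_{B^e}(B)$.
* Every point of $Y\times Y$ is joined to the diagonal by a path. So the same conclusion holds for every point, and hence for every disc over $Y\times Y$.
* By induction on dimension and on the number of cells, it holds for every finite complex over $Y\times Y$. In particular, it holds for $Y\times Y$ itself.

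When $W=Y\times Y$, the homeomorphism $(t,w)\mapsto(t,tw)$ identifies $T/E\times W$ with the product $T/E\times Y\times Y$, carrying the diagonal action and its projection to $Y\times Y$. By Künneth, $F(Y\times Y)\simeq Q\otimes_RB^e$ as $B^e$-modules. This proves (2).

Now let $M,N\in\mathsf D_{\mathfrak q}(B)$ with $M\neq0$. Regard $B^e$-modules as bimodules. Apply $-\otimes_BN$ to the relation $B\in\operatorname{Loc}_{B^e}(B^e)$, and apply $-\otimes_BM$ to (2). With $B$ acting on the leftmost factor, this gives
$$N\in\operatorname{Loc}_B(B\otimes_RN),\qquad B\otimes_RQ\otimes_RM\in\operatorname{Loc}_B(M).$$
By (1) and Lemma 1(a), $Q\otimes_RM$ is a nonzero object of $\mathsf D_{\mathfrak q}(R)$. Lemma 2 gives $N\in\operatorname{Loc}_R(Q\otimes_RM)$. Extending scalars to $B$, we obtain
$$N\in\operatorname{Loc}_B(B\otimes_RN)\subseteq\operatorname{Loc}_B(B\otimes_RQ\otimes_RM)\subseteq\operatorname{Loc}_B(M).\qquad∎$$

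### All torus actions

**Proposition 4.** *For every $T$-manifold $X$, the category $\mathsf D(C_T(X))$ is stratified.*

*Proof.* Put $B=C_T(X)$. Let $\mathfrak P$ be a prime of $H^*B$, let $\mathfrak q$ be its preimage in $H^*R$, and define $E$ from $\mathfrak q$ as above.

The space $X$ is obtained from $X^E$ by attaching finitely many cells $T/T'\times D^j$ with $E\not\subseteq T'$. For each such $T'$, choose a character $\chi$ that is trivial on $T'$ but not on $E$. Then $c(\chi)\notin\mathfrak q$, while $c(\chi)$ vanishes in $H^*C_T(T/T')=H^*(BT';k)$. Hence $C_T(T/T')_{\mathfrak q}=0$.

Restriction to $X^E$ is therefore an equivalence of rings
$$B_{\mathfrak q}\xrightarrow{\ \sim\ }C_T(X^E)_{\mathfrak q}=\prod_iC_T(Y_i)_{\mathfrak q}.$$
Here the $Y_i$ are the finitely many components of $X^E$. They are $T$-invariant because $T$ is abelian and connected. It follows that
$$\mathsf D_{\mathfrak P}(B)\subseteq\mathsf D_{\mathfrak q}(B)\simeq\prod_i\mathsf D_{\mathfrak q}(C_T(Y_i)).$$
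In the graded local ring $(H^*B)_{\mathfrak P}$, one idempotent of this decomposition maps to $1$ and the others map to $0$. So $\mathsf D_{\mathfrak P}(B)$ lies in a single factor. That factor is minimal by Lemma 3, and hence so is $\mathsf D_{\mathfrak P}(B)$. ∎

### Proof of the Theorem

Embed $G$ in $U=U(n)$, and let $T$ be the diagonal torus of $U$. The left $G$-action and the right $T$-action on $U$ commute, and each is free. So there is an equivalence of Borel constructions
$$(G\backslash U)_{hT}\simeq(U/T)_{hG}.$$
Let $B$ be the cochains on this space.

By the left-hand description and Proposition 4, $H^*B$ is noetherian and $\mathsf D(B)$ is stratified. The right-hand side is a flag bundle over $BG$, so $H^*B$ is free of rank $n!$ over $H^*A$. In particular, $H^*A$ is noetherian by faithful flatness, and the $A$-module $B$ is a nonempty sum of shifts of $A$.

Let $0\ne M\in\mathsf D_{\mathfrak p}(A)$, and let $\mathfrak P$ be any prime of $H^*B$ over $\mathfrak p$. Put $\Lambda=(H^*B)_{\mathfrak P}$. By flatness,
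$$H^*\big((B\otimes_AM)_{\mathfrak P}\big)=\Lambda\otimes_{H^*A}H^*M.$$
This module is nonzero: $H^*M$ contains a shift of $\kappa(\mathfrak p)$, so the module contains a shift of $\Lambda/\mathfrak p\Lambda\ne0$. It is also $\mathfrak P$-torsion, because it is $\mathfrak p$-torsion and $\Lambda/\mathfrak p\Lambda$ is graded artinian, being a localisation of a finite $\kappa(\mathfrak p)$-algebra.

Thus $(B\otimes_AM)_{\mathfrak P}$ is a nonzero object of the minimal category $\mathsf D_{\mathfrak P}(B)$. Consequently
$$\mathsf D_{\mathfrak P}(B)\subseteq\operatorname{Loc}_B(B\otimes_AM)\quad\text{for every }\mathfrak P\text{ over }\mathfrak p.$$
By Lemma 1(b), these categories generate $\mathsf D_{\mathfrak p}(B)$, since $\mathsf D_{\mathfrak P}(B)\cap\mathsf D_{\mathfrak p}(B)=0$ for all other $\mathfrak P$.

Hence $B\otimes_AN\in\operatorname{Loc}_B(B\otimes_AM)$ for every $N\in\mathsf D_{\mathfrak p}(A)$. After restriction to $A$, these two modules are nonempty sums of shifts of $N$ and of $M$. So $N\in\operatorname{Loc}_A(M)$.

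This shows that $\mathsf D(A)$ is stratified. Lemma 1(c) gives the bijection. ∎

## Appendix. The transfer statement of [1]

To reduce to [4], the paper [1] uses a formal transfer result, its Theorem 1.2. Our proof does not need it. For completeness we prove it here, by a condensed form of the argument in [1], for which no novelty is claimed.

**Proposition.** *Let $\mathsf T$ be a compactly generated tensor triangulated category as in [2, §8]. Suppose it is stratified, as a tensor triangulated category, by a graded commutative noetherian ring of finite Krull dimension acting through $\operatorname{End}^*(\mathbf 1)$. Then $\mathsf S=\operatorname{Loc}(\mathbf 1)$ is stratified, and $\mathsf L\mapsto\mathsf L\cap\mathsf S$ is a bijection from localising ideals of $\mathsf T$ to localising subcategories of $\mathsf S$.*

*Proof.* We use three general facts:

* $\varGamma_{\mathfrak p}X\cong\varGamma_{\mathfrak p}\mathbf 1\otimes X$ [2, §8].
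* $\operatorname{Loc}(X)$ is generated by the objects $\varGamma_{\mathfrak p}X$ [3, Theorem 3.4].
* $X\in\varGamma_{\mathfrak p}\mathsf T$ exactly when $\operatorname{Hom}^*(C,X)$ is $\mathfrak p$-local and $\mathfrak p$-torsion for all compact $C$ [2, Corollary 4.10].

The right adjoint $\rho\colon\mathsf T\to\mathsf S$ of the inclusion preserves coproducts, since $\mathbf 1$ is compact. The cone $Z$ of $\rho X\to X$ satisfies $\rho Z=0$, so $\rho(Z\otimes M)=0$ for all $M\in\mathsf S$. Thus
$$\rho(X\otimes M)\cong\rho X\otimes M\in\operatorname{Loc}(M).$$
Taking $X$ dual to a compact object shows that $\varGamma_{\mathfrak p}\mathsf S=\mathsf S\cap\varGamma_{\mathfrak p}\mathsf T$.

Let $M,N$ be nonzero objects of this category. By hypothesis, $N$ lies in the ideal $\operatorname{Loc}(X\otimes M:X\in\mathsf T)$. Applying $\rho$ gives $N\in\operatorname{Loc}(M)$, so $\mathsf S$ is stratified.

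Both kinds of subcategory are now classified by which nonzero objects $\varGamma_{\mathfrak p}\mathbf 1$ they contain. These objects lie in $\mathsf S$, so intersection with $\mathsf S$ is a bijection. ∎
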